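\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{Convex surfaces in sets with a large index of convexity\footnote{2020 Mathematics Subject Classification: Primary 52A30. Secondary 28A75, 52A22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $S\subset\R^d$ of unit volume, let $b_k(S)$ be the probability that the simplex spanned by $k+1$ random points of $S$ lies in $S$.

We use crossing lines of sight to show that $S$ always contains the boundary of a convex polytope with at most $d+2$ facets and with volume at least a constant multiple of $b_{d-1}(S)$. In the plane this gives a quadrilateral; triangles lose exactly one logarithm.

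We also prove three conjectures of Balko, Jel\'{\i}nek, Valtr and Walczak, concerning contractible sets, planar sets in which every triangle can be filled, and $k$-skeleta of simplices for all $k$ and $d$.
\end{abstract}

\section{Introduction}

Beer~\cite{beer} proposed measuring the convexity of a set by the probability that two of its points see one another. Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr~\cite{ccksv} conjectured that for simple polygons this probability is at most a constant times the relative area of the largest convex subset, and asked what happens in three dimensions. Balko, Jel\'{\i}nek, Valtr and Walczak~\cite{bjvw} proved the conjecture for simply connected planar sets, and introduced higher-order versions of Beer's index.

A general set can have Beer index one and no convex subset of positive area, as $[0,1]^2\setminus\mathbb{Q}^2$ shows. Here we find that the linear estimate survives for every set, in every dimension, if one asks only for the \emph{boundary} of a convex body.

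To be precise, let $\Le$ denote Lebesgue measure, suppose that $S\subset\R^d$ has $0<\Le(S)<\infty$, and put
\[\Sigma_k(S)=\{(x_0,\dots,x_k):\conv(x_0,\dots,x_k)\subseteq S\},\qquad b_k(S)=\frac{\Le(\Sigma_k(S))}{\Le(S)^{k+1}}.\]
Whenever we write $b_k(S)$, we assume that $S$ and $\Sigma_k(S)$ are measurable and that $b_k(S)>0$. Let $c(S)$ be the supremum of $\Le(C)/\Le(S)$ over convex $C\subseteq S$. The \emph{polygonal components} of $S$ are the classes of points that can be joined by polygonal paths in $S$. Below, $\gamma$ and $C$ are positive constants depending only on $d$.

\begin{thm}\label{thm-contr}
Let $d\ge2$. If every polygonal component of $S\subset\R^d$ is contractible, then $c(S)\ge\gamma\, b_{d-1}(S)$.
\end{thm}

We deduce this from a result with no topological hypothesis.

\begin{thm}\label{thm-main}
Let $d\ge2$ and $S\subset\R^d$. There is a convex polytope $P$ with at most $d+2$ facets such that
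\[\partial P\subseteq S\quad\mbox{and}\quad \Le(P)\ge\gamma\, b_{d-1}(S)\Le(S).\]
\end{thm}

A planar set is \emph{$\triangle$-connected} if it contains every triangle whose boundary it contains.

\begin{thm}\label{thm-tri}
If $S\subset\R^2$ is $\triangle$-connected, then $c(S)\ge\gamma\, b_1(S)$.
\end{thm}

The remaining two results concern simplices. The \emph{$k$-skeleton} of a simplex is the union of its $k$-dimensional faces.

\begin{thm}\label{thm-skel}
Let $1\le k\le d$. Every $S\subset\R^d$ contains the $k$-skeleton of a $d$-simplex of measure at least $(b_k(S)/2)^C\Le(S)$.
\end{thm}

\begin{thm}\label{thm-log}
Let $d\ge2$, $S\subset\R^d$ and $b=b_{d-1}(S)$. Then $S$ contains the boundary of a $d$-simplex of measure at least $\gamma b\,\Le(S)/\log^{d-1}(e/b)$.

This is sharp for $d=2$: for each $0<b\le1$ there is an open set $S$ with $b_1(S)\ge b$ in which every triangle with boundary in $S$ has area at most $Cb\,\Le(S)/\log(e/b)$.
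\end{thm}

Theorems~\ref{thm-contr} and~\ref{thm-tri} are conjectured in the final section of~\cite{bjvw}. So is Theorem~\ref{thm-skel}, with an unspecified positive function of $b_k(S)$ as the bound. That paper proves the case $k=d$ of Theorem~\ref{thm-skel}, and it proves Theorem~\ref{thm-contr} in the plane and notes it for star-shaped sets. It also raises the possibility of a linear bound for the area enclosed by a convex curve in an arbitrary planar set. Theorem~\ref{thm-main} confirms this.

Recently Das, Jel\'{\i}nek, Kyn\v{c}l, Pergel, Schr\"oder, Stumpf and Valtr~\cite{das} showed that a planar set with large Beer index contains the boundary of a large triangle. The case $d=2$, $k=1$ of the skeleton conjecture is therefore theirs. We have not had access to their quantitative bounds; Theorem~\ref{thm-log} gives the exact order in that case.

Our method comes from O'Neil's work~\cite{oneil} on the dimension of visible parts of planar continua. By selecting an extreme point in each narrow column, he shows that a typical point has neighbours whose lines of sight run well past it. Lines of sight from two viewpoints must then cross and cut off an empty triangle, and he integrates the resulting estimate over the viewpoints. We apply the same mechanism to segments and flat pieces inside $S$. The extreme point now selects a shape of box, and the crossings close up a polytope. Since we have no fixed viewpoints, lines of sight may focus or differ greatly in length, and we must compare three of them at a time. Crossing segments were also used, together with simple connectivity, in~\cite{ccksv,bjvw}.

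Some questions remain. Disjoint equal discs show that the linear bound in Theorem~\ref{thm-main} is optimal for $d=2$. For $d\ge3$, cylinders over the examples of~\cite{bjvw} show only that it is optimal up to a logarithm. We do not know the best exponent in Theorem~\ref{thm-skel}, nor whether Theorem~\ref{thm-log} needs any logarithm when $d\ge3$. For simply connected planar sets, our constants are far worse than the $1/180$ of~\cite{bjvw}.

\section{Background results and preliminary estimates}

For $v,w\in\R^2$, let $v\wedge w=\det(v,w)$, and let $v^\perp$ be the rotation of $v$ through a right angle. The \emph{density} of a set $F$ in a cube $J$ is the outer measure of $F\cap J$ divided by $\Le(J)$. Polytopes are compact and have non-empty interior. We write $\preceq$ for inequality up to a constant depending only on the dimensions involved and on the parameters $Y$ and $N$ below, which will always be fixed in terms of $d$.

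\subsection{Elementary measure estimates}

The first lemma is a form of the argument used in~\cite{bjvw} to bound $b_d$.

\begin{lem}\label{lem-det}
If $E\subset\R^n$ has finite measure and $A>0$, then
\[\Le\{(v_1,\dots,v_n)\in E^n:|\det(v_1,\dots,v_n)|\le A\}\le n2^nA\,\Le(E)^{n-1}.\]
Consequently, the tuples in $E^{n+1}$ that span a simplex of measure at most $A$ have measure $\preceq A\,\Le(E)^n$.
\end{lem}
\begin{proof}
At the cost of a factor $n$, suppose that $v_1,\dots,v_{n-1}$ span a parallelepiped whose $(n-1)$-volume $W>0$ is the greatest among all choices of $n-1$ of the vectors. Write $v_n=\sum_{i<n}c_iv_i+w$ with $w$ orthogonal to these vectors. Maximality gives $|c_i|\le1$, and $|w|\le A/W$. So $v_n$ lies in a box of measure $2^nA$. For the last claim, fix one vertex and translate it to the origin.
\end{proof}

The next lemma replaces the selection of extreme points in~\cite{oneil}. Its proof is the usual stopping-time argument.

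\begin{lem}\label{lem-select}
Let $F\subseteq[-1,1]^n$ have density at least $p>0$, and let $\lambda\colon F\to(0,1]$ be any function. There are $a^*\in F$ and a cube $J\ni a^*$, with side in $[\lambda(a^*)/2,\lambda(a^*))$, such that $F$ has density at least $p$ in $J$ and $\lambda\le2\lambda(a^*)$ on $F\cap J$.
\end{lem}
\begin{proof}
We may assume that $F\subseteq[-1,1)^n$. Let $J(a)$ be the half-open dyadic cube containing $a$ with side in $[\lambda(a)/2,\lambda(a))$. The maximal cubes among these are disjoint, cover $F$ and lie in $[-1,1)^n$. So $F$ has density at least $p$ in one of them, $J=J(a^*)$. If $a\in F\cap J$, then $J(a)\subseteq J$, and hence $\lambda(a)\le2\lambda(a^*)$.
\end{proof}

\subsection{Plates}

Let $d\ge2$ and $m=d-2$, and write points of $\R^d$ as $(y,p)\in\R^m\times\R^2$. (We regard $\R^0$ as a point of measure one.) Put $Q=[-1,1]^{m+1}$ and identify $a\in\R^{m+1}$ with the affine function $a(y)=a_0+\sum_{i=1}^m a_iy_i$. Fix an $m$-simplex $Y\subseteq\R^m$ and a number $N\ge1$ with $|a(y)|\le N$ for all $a\in Q$ and $y\in Y$.

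Let $K\subset\R^d$ be compact. A \emph{ridge} is an affine map $\ell\colon\R^m\to\R^2$; we measure sets of ridges through their coefficients. A vector $v\in\R^2$ is \emph{free} at $\ell$ if
\[\{(y,\ell(y)+tv):y\in Y,\ |t|\le N\}\subseteq K.\]
In that case so is $sv$ for $|s|\le1$. Let $\Gr$ be the set of ridges at which $0$ is free. A \emph{plate} is a pair $(\ell,v)$ such that $2v$ is free at $\ell$, and $\Pl$ is the set of plates. Both $\Gr$ and $\Pl$ are compact.

A \emph{marked plate} is a triple $\omega=(\ell,v,a)\in\Pl\times Q$. It has \emph{vector} $v$, \emph{mark} $a$ and \emph{marked ridge} $g=\ell+av$. Note that $v$ is free at $g$. Let $\Prob$ be normalised Lebesgue measure on $\Pl\times Q$. When $d=2$, a ridge is a point, a plate is a segment in $K$, and the mark picks a point near the middle of that segment.

\begin{lem}\label{lem-plates}
Suppose that $\Le(K)\le1$ and $\beta=\Le(\Sigma_{d-1}(K))>0$. After applying a volume-preserving affine map to $K$, we have $\Le(\Pl)>0$ and $\beta\,\Le(\Gr)\preceq\Le(\Pl)$.
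\end{lem}
\begin{proof}
Let $(x_0,\dots,x_{m+1})\in\Sigma_{d-1}(K)$ with $x_i=(y_i,p_i)$. At the cost of a factor $d$, suppose that $D(x)=\Le(\conv(y_0,\dots,y_m))$ is positive and is the greatest among all choices of $m+1$ vertices. Then
\[x_{m+1}=\sum_{i=0}^m\theta_ix_i+(0,u),\qquad \sum_{i=0}^m\theta_i=1,\quad|\theta_i|\le1,\]
and $dx_{m+1}=m!\,D(x)\,d\theta_1\cdots d\theta_m\,du$.

For $0\le i\le m$, let $x_i'=(y_i',p_i')$ be the midpoint of $x_i$ and the barycentre of all $d$ vertices. Every point of $\conv(x')$ has all its barycentric coordinates at least $1/(2d)$. Hence $u$ belongs to
\[U(x')=\{u:\conv(x')+t(0,u)\subseteq K\mbox{ for }|t|\le1/(2d)\}.\]
For fixed $\theta$, the linear map $(x_0,\dots,x_m,u)\mapsto(x',u)$ has determinant $2^{-md}$, and $D(x')=2^{-m}D(x)$. Therefore
\[\beta\preceq\int_{K^{m+1}}D(x')\,\Le(U(x'))\,dx'.\]
Let $K_y$ be the slice of $K$ over $y$. Since $\Le(K)\le1$, Fubini's theorem gives $y_0',\dots,y_m'$ with
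\[0<\beta\prod_i\Le(K_{y_i'})\preceq\int D(x')\,\Le(U(x'))\,dp_0'\cdots dp_m'.\]
Apply a volume-preserving map $(y,p)\mapsto(Ly,\rho p)$, where $L$ is affine and takes the $y_i'$ to the vertices of $Y$. Both sides are multiplied by $\rho^{2(m+1)}$. A ridge is determined by its values at the vertices of $Y$. So the product is now $\succeq\Le(\Gr)$ and the integral is a constant multiple of $\Le(\Pl)$.
\end{proof}

\begin{lem}\label{lem-triple}
Let $0<25A\le p\,\Le(\Pl)/\Le(\Gr)$. Every Borel set $E$ with $\Prob(E)\ge p$ contains three marked plates with a common marked ridge whose vectors satisfy $|v_i\wedge v_j|\ge A$ for $i\ne j$.
\end{lem}
\begin{proof}
Fix a mark $a$ for which the section of $E$ has measure at least $p\,\Le(\Pl)$. The shear $(\ell,v)\mapsto(\ell+av,v)$ carries this section into $\Gr\times\R^2$, so some fibre $V\subset\R^2$ has $\Le(V)\ge25A$. By Lemma~\ref{lem-det}, the unsuitable triples in $V^3$ have measure at most $24A\,\Le(V)^2<\Le(V)^3$.
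\end{proof}

\subsection{A `three plates' estimate}

Fix $A>0$ and $0<\eta\le1/4$, and put $\Lambda=72/\eta^2$. Let $\omega$ be a marked plate with vector $v\ne0$ and marked ridge $g$. For $0<\lambda\le1$, define
\[T(s,z)=s\lambda v+z\,\frac{A}{\lambda|v|^2}\,v^\perp.\]
The \emph{coordinates of $(\omega,\lambda)$} assign $(y,s,z)$ to the point $(y,g(y)+T(s,z))$. True measure is $A$ times measure in these coordinates, and in them $K$ contains $Y\times[-N,N]\times\{0\}$. We note that
\begin{equation}\label{eq-frame}
T^{-1}w=(s,z)\quad\mbox{implies}\quad|s|\le\frac{|w|}{|\lambda v|},\quad|z|=\frac{|\lambda v\wedge w|}{A}.
\end{equation}
A pair $(q,w)\in\R^2\times\R^2$ is \emph{present} at $(\omega,\lambda)$ if $Tw$ is free at $g+Tq$. Equivalently, in these coordinates $K$ contains $Y\times(q+[-N,N]w)$.

Suppose that, for some $\lambda$, two pairs $(q_1,w_1)$ and $(q_2,w_2)$ are present at $(\omega,\lambda)$. We say that $\omega$ has
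\begin{itemize}
\item an \emph{$A$-fan} if $|q_i|\le\eta$ and $w_i=(\mu_i,1)$, with $|\mu_i|\le1$ and $|\mu_1-\mu_2|=1$;
\item an \emph{$A$-step} if $q_1=0$, $w_1=(\mu_1,1)$, $q_2=tw_1$ and $w_2=(1,0)+Mw_1$, with $|\mu_1|\le2$, $\frac1{10}\le|t|\le2$ and $|M|\le\Lambda$.
\end{itemize}
In both cases $|w_1\wedge w_2|=1$, $|w_i|\ge1/3$ and $|q_i|\le5$, and neither line $q_i+\R w_i$ is the $s$-axis.

Finally, $v$ \emph{outruns} $v'$ if
\[|v\wedge v'|\ge A\quad\mbox{and}\quad|v'|\,|v\wedge v'|\le2A|v|.\]
We use the same word for marked plates with these vectors. By~\eqref{eq-frame}, the choice $\lambda=A/|v\wedge v'|$ then gives
\begin{equation}\label{eq-outrun}
T^{-1}v'=\pm(\mu,1)\quad\mbox{with }|\mu|\le2.
\end{equation}

The following proposition is our substitute for O'Neil's estimate for two measures. It restricts how lines of sight can meet in the absence of fans.

\begin{prop}\label{prop-three}
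Let $\omega_1,\omega_2,\omega_3$ be marked plates with vectors $v_1,v_2,v_3$, none of which has an $A$-fan.
\begin{enumerate}
\item If they have a common marked ridge and no two $v_i$ are parallel, then, after relabelling, $|v_1\wedge v_2|\,|v_1\wedge v_3|<A|v_2\wedge v_3|$.
\item If they have a common marked ridge and $|v_i\wedge v_j|\ge A$ for $i\ne j$, then one of them outruns another.
\item Suppose that their marked ridges are $g+t_iv'$, where $|t_i|\le1$ and $|v'\wedge v_i|\ge A$. Put $u_i=Av_i/(v'\wedge v_i)$. Then $u_i-u_j=Mv'$ with $|M|\le\Lambda$ for some $i\ne j$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case the marked ridges are $g+t_iv'$ with $|t_i|\le1$; in the first two we take $v'=0$.

\begin{obs}\label{obs-tripod}
There are no vectors $e_i=s_iv_i$ with $|s_i|\le1$ such that
\[e_1+e_2+e_3=0,\qquad|e_1\wedge e_2|=A,\qquad|v'\wedge e_i|\le\eta A/6\quad(i=1,2,3).\]
\end{obs}

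Suppose that there are. Relabel so that $e_1$ is longest, and use the coordinates of $(\omega_1,|s_1|)$. By~\eqref{eq-frame}, $T^{-1}e_2$ and $T^{-1}e_3$ have the form $\pm(\mu,1)$ with $|\mu|\le1$. The two values of $\mu$ differ by $|e_2\wedge e_3|/A=1$. Also $v'=\alpha_1e_1+\alpha_2e_2$ with $|\alpha_i|\le\eta/6$, so $|T^{-1}v'|\le\eta/2$. As $e_j$ is free at $g+t_jv'$, the pairs $((t_j-t_1)T^{-1}v',\pm T^{-1}e_j)$, $j=2,3$, form an $A$-fan for $\omega_1$. This proves the observation.

Let $(i,j,k)$ run over the cyclic orderings of $(1,2,3)$. For (1), take $e_i=\rho(v_j\wedge v_k)v_i$, with $\rho$ chosen so that $|e_1\wedge e_2|=A$. These vectors sum to zero, and
\[s_i^2=\frac{A|v_j\wedge v_k|}{|v_i\wedge v_j|\,|v_i\wedge v_k|}.\]
By Observation~\ref{obs-tripod}, some $s_i^2$ exceeds one.

For (2), let $\sigma_{ij}>0$ be the sine of the angle between $v_i$ and $v_j$. If no vector outruns another, then $|v_i|^2\sigma_{ij}>2A$ for every ordered pair. Since $\sigma_{jk}\le\sigma_{ij}+\sigma_{ik}$,
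\[\frac{|v_i\wedge v_j|\,|v_i\wedge v_k|}{|v_j\wedge v_k|}=|v_i|^2\frac{\sigma_{ij}\sigma_{ik}}{\sigma_{jk}}\ge\tfrac12|v_i|^2\min\{\sigma_{ij},\sigma_{ik}\}>A\]
for each $i$, contrary to (1).

For (3), all the products $v'\wedge u_i$ equal $A$. Thus $u_i-u_j=M_{ij}v'$ for some numbers $M_{ij}$, and $u_i\wedge u_j=M_{ij}A$. Suppose that every $|M_{ij}|$ exceeds $\Lambda$. Put $\rho=|M_{12}M_{23}M_{31}|^{-1/2}$ and $e_i=\rho M_{jk}u_i$. Then $\sum e_i=0$ and $|e_1\wedge e_2|=A$. Moreover $|M_{jk}|\le|M_{ij}|+|M_{ik}|$ gives
\[\rho|M_{jk}|\le\sqrt{2/\Lambda}=\eta/6.\]
Since $|u_i|\le|v_i|$, this contradicts Observation~\ref{obs-tripod}.
\end{proof}

\subsection{Enclosure propositions}

We first bring the pairs present at different marks of one plate into a single system of coordinates.

\begin{lem}\label{lem-walls}
Fix a plate $(\ell,v)$ with $v\ne0$, and a set $F\subseteq Q$ of density at least $p>0$. Suppose that, for each $a\in F$, a pair $(q,(\mu,1))$ with $|q|\le\eta$ and $|\mu|\le2$ is present at $((\ell,v,a),\lambda(a))$.

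Then there are $a^*\in F$, a cube $\hat J\subseteq Q$ of side at least $1/2$, and a set $\hat F\subseteq\hat J$ of density at least $p$ with the following property. In the coordinates of $((\ell,v,a^*),\lambda(a^*))$, for each $\hat a\in\hat F$ the set $K$ contains a \emph{wall}
\[\{(y,s,z):s=\hat a(y)+\epsilon+\nu z,\ y\in Y,\ |z|\le(N-1)/2\},\]
where $|\epsilon|\le6\eta$ and $|\nu|\le8$. If every $q$ is zero, so is every $\epsilon$.
\end{lem}
\begin{proof}
Take $a^*$ and $J$ from Lemma~\ref{lem-select}. Let $\hat J$ and $\hat F$ be the images of $J$ and $F\cap J$ under $a\mapsto\hat a=(a-a^*)/\lambda(a^*)$. For $a\in F\cap J$, put $\kappa=\lambda(a)/\lambda(a^*)\le2$ and write $q=(s_0,z_0)$. In the stated coordinates, $K$ contains the points
\[\bigl(y,\ \hat a(y)+\kappa(s_0+t\mu),\ (z_0+t)/\kappa\bigr),\qquad y\in Y,\ |t|\le N.\]
Take $\epsilon=\kappa(s_0-\mu z_0)$ and $\nu=\kappa^2\mu$.
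\end{proof}

\begin{prop}\label{prop-close}
We can choose $\eta$, $Y$ and $N$, depending only on $d$, so that the following holds for every $K$ and $A$. If, for some plate, the marks giving an $A$-fan or an $A$-step have density at least $1/2$ in $Q$, then $K$ contains the boundary of a convex polytope with at most $d+2$ facets and measure $\succeq A$.
\end{prop}
\begin{proof}
For $f^1,\dots,f^d\in\R^{m+1}$, consider the $d$ affine functions $s-f^j(y)$ on $\R^{d-1}$. Let $\Pi(f^1,\dots,f^d)$ be the product of the determinant of their coefficients and the $d$ determinants formed from the linear parts of $d-1$ of them. This is a non-zero polynomial.

\begin{obs}\label{obs-cell}
Suppose that $\Pi(f^1,\dots,f^d)\ne0$, that $\nu_1,\dots,\nu_d\in\R$, and that $(q_i,w_i)$, $i=1,2$, are as in a fan or a step. Then at most $d+2$ of the hyperplanes
\[z=0,\qquad s=f^j(y)+\nu_jz,\qquad H_i=\R^m\times(q_i+\R w_i)\]
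suffice to bound a convex polytope.
\end{obs}

Indeed, there are non-zero numbers $c_j$ with $\sum c_j(s-f^j(y))=1$. Put $\phi_j=c_j(s-f^j(y)-\nu_jz)$. Then $(\phi_1,\dots,\phi_{d-1},z)$ are affine coordinates on $\R^d$, and $\sum\phi_j=1-\sigma z$ for some $\sigma$. If $\sigma\ne0$, the inequalities $\phi_j\ge0$ and $\sigma z\ge0$ define a simplex.

If $\sigma=0$, the inequalities $\phi_j\ge0$ define an infinite prism over a simplex, whose direction has non-zero $z$-component. As $w_1$ and $w_2$ are independent, some $H_i$ is not parallel to this direction. It is therefore a graph $z=h(\phi_1,\dots,\phi_{d-1})$, with $h$ affine and not identically zero. The prism then meets $\{0\le z\le h\}$ or $\{h\le z\le0\}$ in a polytope. This proves the observation.

Choose $\gamma_0>0$ so that $\{|\Pi|\le2\gamma_0\}\cap Q^d$ has measure less than $2^{-(m+2)d}$. Choose $\eta\le1/12$ so that altering the constant terms of a tuple in $Q^d$ by at most $6\eta$ changes $\Pi$ by at most $\gamma_0$.

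The data in Observation~\ref{obs-cell} with $f^j\in2Q$, $|\Pi|\ge\gamma_0$ and $|\nu_j|\le8$ form a compact set. A polytope given by finitely many affine inequalities contains a ball on which they all hold strictly, and lies inside a sphere at each point of which one of them fails strictly. Both properties persist under small perturbations. Hence there are $R,\gamma_1>0$, depending only on $d$, such that for all these data the polytope can be taken inside $B(0,R)$ and with measure at least $\gamma_1$. Now choose $Y$ to contain the ball of radius $R$ about the origin of $\R^m$, and choose an admissible $N\ge3R+15$.

Apply Lemma~\ref{lem-walls} to the given plate, using the first pair of a fan or step at each mark. The closure of $\hat F$ has measure at least $2^{-m-2}$. By continuity, $|\Pi|>2\gamma_0$ at some point of $\hat F^d$. The corresponding $d$ walls, together with the fan or step at $a^*$, give data in our compact set. By the choice of $Y$ and $N$, the part of each of the $d+3$ hyperplanes inside $B(0,R)$ lies in $K$. So the polytope has its boundary in $K$, and its true measure is at least $\gamma_1A$.
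\end{proof}

For $\triangle$-connected sets we also need to fill a quadrilateral using only triangles. This can be done when it is crossed by a very dense grid.

\begin{prop}\label{prop-grid}
Let $S\subset\R^2$ be $\triangle$-connected, let $K$ be a compact subset of its interior $S^\circ$, and put $n=5000$. Let $J_1,J_2\subseteq[-2,2]$ be closed intervals of length at least $1/2$. Call a segment in $K$ an \emph{upright} at $a\in J_1$ if it has the form
\[\{(a+\nu z,z):|z|\le n\},\qquad|\nu|\le1/n,\]
and define \emph{crossbars} at points of $J_2$ by exchanging the coordinates. If the positions of uprights and of crossbars have density at least $0.999$ in $J_1$ and $J_2$ respectively, then $S$ contains a square of side $1/5$.
\end{prop}
\begin{proof}
The positions of uprights form a compact set. Its complementary intervals $I$ in $J_1$, each extended to the left by $200\,\Le(I)$, cover less than a quarter of $J_1$. Choose an upright $V_0$ at a point $a_0$ in the first quarter of $J_1$ that is not so covered, and an upright $V_1$ in the last quarter. Choose crossbars $H_0$ and $H_1$ likewise. These four segments bound a convex quadrilateral $D$ that contains a square of side $1/5$. We show that $D\subseteq S^\circ$.

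Let $X$ be the signed horizontal distance from the line of $V_0$, and $Z$ the signed vertical distance from the line of $H_0$. These are affine coordinates. If $D\not\subseteq S^\circ$, let $\zeta$ minimise $XZ$ on the compact set $D\setminus S^\circ$. Then $\zeta$ is interior to $D$, lies on no upright or crossbar, and is not interior to any triangle with boundary in $S$.

Each upright passes to the left or to the right of $\zeta$. A left upright and a right upright cannot meet, for together with $H_0$ or $H_1$ they would enclose $\zeta$ in a triangle. Their horizontal separation is thus a positive affine function of $z\in[-n,n]$. For $|z|\le12$, it lies between $0.997$ and $1.003$ times its value at $z=0$. Comparing with $V_0$, we get
\begin{equation}\label{eq-right}
X\ge0.99X(\zeta)\quad\mbox{on every right upright, for }|z|\le12.
\end{equation}
Let $\alpha$ be the greatest position of a left upright, and let $V$ be a right upright with least position $\alpha'$. Then $(\alpha,\alpha')$ is a complementary interval, so $\alpha'-\alpha\le(\alpha'-a_0)/200$. Hence
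\[X(\zeta)\ge(0.997-1.003/200)(\alpha'-a_0)\ge0.99(\alpha'-a_0),\]
and so $X\le1.02X(\zeta)$ on $V$ for $|z|\le12$. The same statements hold for crossbars and $Z$.

Rescale $X$ and $Z$ so that $X(\zeta)=Z(\zeta)=1$. The region $0\le X,Z\le2$ lies in $[-12,12]^2$. Start at $X=Z=3/4$ and move along the line $X+Z=3/2$ with $X$ increasing. We reach $V\cup V_1$ for the first time at a point $\xi$ with $X\le1.02$; let $V^*$ be the upright that we reach. Moving the other way, we similarly reach a crossbar $H^*$ above $\zeta$ at a point $\xi'$.

By~\eqref{eq-right} and its analogue for crossbars, $[\xi,\xi']\subseteq D$. On this segment $XZ\le9/16<1$, so it lies in $S^\circ$. The point $V^*\cap H^*$ has $X,Z\ge0.99$, while $\xi$ lies below $H^*$ and $\xi'$ lies to the left of $V^*$. So the triangle with these three vertices is the region to the left of $V^*$, below $H^*$ and with $X+Z\ge3/2$. Its boundary is in $S$ and $\zeta$ is in its interior, a contradiction.
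\end{proof}

\section{Measurability results}\label{sec-meas}

From now on we scale $S$ so that $\Le(S)=1$. The next lemma lets us work with compact sets.

\begin{lem}\label{lem-compact}
There is a compact $K\subseteq S$ with $\Le(\Sigma_k(K))\ge b_k(S)/2$. If $k=1$ and $S\subset\R^2$ is $\triangle$-connected, we may take $K\subseteq S^\circ$.
\end{lem}
\begin{proof}
For the first claim, take the union of the simplices belonging to a compact subset of $\Sigma_k(S)$ with at least half its measure.

For the second, let $(x,x')$ be a Lebesgue density point of $\Sigma_1(S)$ with $x\ne x'$. Choose coordinates with $x=(0,0)$ and $x'=(1,0)$, and let $0<t<1$. Take three affine functions $f_i$ whose graphs over $(0,1)$ bound a triangle with $(t,0)$ in its interior. Given $\epsilon>0$, for small $r$ there are segments in $S$ whose endpoints are within $\epsilon r$ of $(0,rf_i(0))$ and $(1,rf_i(1))$. If $\epsilon$ is small, these too enclose $(t,0)$ in a triangle, and so $(t,0)\in S^\circ$.

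Now take a compact set of such pairs with measure at least $\frac34b_1(S)$, and shrink each segment about its midpoint by the factor $0.9$. This multiplies the measure by $0.81$. Let $K$ be the union of the shrunken segments.
\end{proof}

\begin{lem}\label{lem-borel}
The sets of marked plates having an $A$-fan, or an $A$-step, are $\sigma$-compact. If $E$ is a compact set of marked plates, then the members of $E$ that outrun another member with the same marked ridge form a compact set. So do those that are outrun by such a member.
\end{lem}
\begin{proof}
Freeness and outrunning are closed conditions. Once we require $\lambda\ge1/j$ and $|v|\ge1/j$ in the definitions of fans and steps, each set in question is the projection of a compact set.
\end{proof}

\section{Proofs of Theorems~\ref{thm-contr} and~\ref{thm-main}}

Take $\eta$, $Y$ and $N$ from Proposition~\ref{prop-close} and $K$ from Lemma~\ref{lem-compact}, and apply Lemma~\ref{lem-plates}. Put
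\[A=\frac{\Le(\Pl)}{100\,\Le(\Gr)}\succeq b_{d-1}(S).\]
By Fubini's theorem and Proposition~\ref{prop-close}, Theorem~\ref{thm-main} will follow if a marked plate has an $A$-fan or an $A$-step with probability at least $1/2$.

Suppose not. Then there is a compact set $E$, with $\Prob(E)\ge1/2$, whose members have neither. Let $E'$ consist of the members of $E$ that are outrun by a member of $E$ with the same marked ridge. If $\Prob(E\setminus E')\ge1/4$, then Lemma~\ref{lem-triple} and Proposition~\ref{prop-three}(2) give two members of $E\setminus E'$, with a common marked ridge, one of which outruns the other. This is impossible, so $\Prob(E')>1/4$.

We can therefore fix a plate $(\ell',v')$ and the non-constant coefficients of a mark so that the constant terms giving members of $E'$ have measure greater than $1/2$. Choose three such terms $t_1,t_2,t_3\in[-1,1]$ at mutual distance at least $1/10$. The corresponding marked ridges have the form $g+t_iv'$, and $v'$ is free at each. Each is also the marked ridge of some $\omega_i\in E$ whose vector $v_i$ outruns $v'$.

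By Proposition~\ref{prop-three}(3), we may relabel so that $u_2=u_1+Mv'$ with $|M|\le\Lambda$. Use the coordinates of $(\omega_1,\lambda)$ with $\lambda=A/|v_1\wedge v'|$. Then $T^{-1}u_1=\pm(1,0)$, and~\eqref{eq-outrun} gives $T^{-1}v'=\pm(\mu,1)$ with $|\mu|\le2$. As $u_2$ is free at $g+t_2v'$, the pairs
\[(0,\pm T^{-1}v')\quad\mbox{and}\quad((t_2-t_1)T^{-1}v',\pm T^{-1}u_2)\]
are present. With suitable signs they form an $A$-step for $\omega_1\in E$. This contradiction proves Theorem~\ref{thm-main}.

For Theorem~\ref{thm-contr}, note that $\partial P$ lies in a single polygonal component $S_0$ of $S$. If an interior point of $P$ were missing from $S_0$, radial projection from it would retract $S_0$ onto the sphere $\partial P$. A retract of a contractible space is contractible, so $P\subseteq S_0$. \qed

\section{Proof of Theorem~\ref{thm-tri}}

Here $d=2$, so ridges are points. Put
\[N=10001,\qquad\epsilon=10^{-4},\qquad p=\epsilon^2/7,\qquad\eta=p/100.\]
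Take $K\subseteq S^\circ$ from Lemma~\ref{lem-compact}, apply Lemma~\ref{lem-plates}, and let
\[A=\frac{p\,\Le(\Pl)}{25\,\Le(\Gr)}\succeq b_1(S),\qquad\theta=\frac{p^2}{2000\Lambda}.\]
We suppose that every convex subset of $S$ has area less than $\theta A$, and derive a contradiction. In particular, this bound applies to every triangle with boundary in $K$.

\subsection{Measure theoretic reduction}

We first claim that, for $A'=A$ and for $A'=A/\Lambda$, an $A'$-fan occurs with probability less than $p$. Otherwise Lemma~\ref{lem-walls} applies to some plate, with $A'$ in place of $A$. The set $\hat F$ has outer measure at least $p/2$, so it contains a point $\hat a$ with $|\hat a|\ge p/5$. Let $\nu$ be the slope of its wall. One of the lines of the fan at $a^*$ has $\frac12\le|\mu_i-\nu|\le9$. This line and the wall meet the $s$-axis at points whose distance lies between $p/5-8\eta\ge p/10$ and $2$. They therefore meet each other at $|z|\le4$. With the $s$-axis they bound a triangle of area at least $A'(p/10)^2/18\ge\theta A$, and the claim follows.

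Choose a compact set $E_0$, with $\Prob(E_0)\ge1-2p$, whose members have neither kind of fan. Call a member of $E_0$ with vector $v'$ \emph{split} if two members of $E_0$ have the same marked ridge as it and have vectors satisfying
\begin{equation}\label{eq-split}
|v'\wedge v_1|,\ |v'\wedge v_2|\ge A,\qquad\frac{A|v_1\wedge v_2|}{|v'\wedge v_1|\,|v'\wedge v_2|}>\Lambda.
\end{equation}
In the notation of Proposition~\ref{prop-three}(3), the last quotient is the value of $|M|$ for $u_1-u_2$. The split marked plates form a $\sigma$-compact set. By Lemma~\ref{lem-triple}, and Proposition~\ref{prop-three}(1) with $A/\Lambda$ in place of $A$, the other members of $E_0$ have probability less than $p$.

Call a plate \emph{good} if its split marks have density at least $1-\epsilon$. By Markov's inequality, a plate fails to be good with probability at most $3p/\epsilon$. Choose a compact $E_1\subseteq E_0$, with $\Prob(E_1)\ge1-6p/\epsilon$, whose members all have good plates.

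Let $E_2$ consist of the members of $E_1$ that outrun a member of $E_1$ with the same marked ridge. Lemma~\ref{lem-triple} and Proposition~\ref{prop-three}(2) give $\Prob(E_1\setminus E_2)<p$. Hence $\Prob(E_2)\ge1-\epsilon$.

\subsection{Construction of the grid}

Fix a plate $(\ell,v)$ whose marks giving members of $E_2$ have density at least $1-\epsilon$. For each such mark $a$, choose a member $\omega_a'$ of $E_1$ as in the definition of $E_2$. Let $v_a'$ be its vector and put $\lambda(a)=A/|v\wedge v_a'|$. By~\eqref{eq-outrun}, Lemma~\ref{lem-walls} applies with every $q$ equal to zero.

Write $\omega=(\ell,v,a^*)$, $\omega'=\omega'_{a^*}$ and $v'=v'_{a^*}$. Shear the coordinates given by the lemma, keeping the $s$-axis fixed, so that $v'=\pm(0,1)$. Then $K$ contains both axes out to distance $N$. For a set of $a$ with density at least $1-\epsilon$ in a closed interval $J_1\subseteq[-1,1]$ of length at least $1/2$, it also contains a segment
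\begin{equation}\label{eq-up}
s=a+\nu z,\qquad|z|\le5000,\quad|\nu|\le10.
\end{equation}

The marked ridges of the plate of $\omega'$ are the points $(0,h)$, where $h$ runs over an interval $J_2\subseteq[-2,2]$ of length $2$. That plate is good, so a set of $h$ with density at least $1-\epsilon$ comes from split marks. For such an $h$, apply Proposition~\ref{prop-three}(3) to $\omega$ and the two marked plates in~\eqref{eq-split}. The pair that it provides cannot be those two, so it involves $\omega$. Hence $(1,M)$ is free at $(0,h)$ for some $|M|\le\Lambda$, and $K$ contains the segment
\begin{equation}\label{eq-cross}
z=h+Ms,\qquad|s|\le N.
\end{equation}

If $|a|\ge\epsilon$ and $|\nu|>1/5000$, then~\eqref{eq-up} and the axes bound a triangle of area at least $A\epsilon^2/20\ge\theta A$. If $|h|\ge\epsilon$ and $|M|>1/5000$, then~\eqref{eq-cross} and the axes bound a triangle of area at least $A\epsilon^2/(2\Lambda)\ge\theta A$. Both are excluded. So, after discarding the positions in $(-\epsilon,\epsilon)$, we have uprights and crossbars whose positions have density at least $1-5\epsilon$. Proposition~\ref{prop-grid} gives a convex subset of $S$ with area $A/25\ge\theta A$, which is the required contradiction. \qed

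\section{Proof of Theorem~\ref{thm-skel}}

When $k<d-1$, generic $k$-simplices do not enclose anything. We instead add vertices one at a time, much as one counts cliques in locally dense graphs~\cite{knrs}. The geometric input is again the one from~\cite{oneil}: a typical simplex extends beyond its vertices.

Let $X\subset\R^n$ be compact with $\Le(X)\le1$. A \emph{system of order $k$} on $X$ consists of compact sets $H_j\subseteq X^{j+1}$, $0\le j\le k$, such that
\[x\in H_j\mbox{ and }x_0',\dots,x_j'\in\conv(x)\quad\mbox{imply}\quad x'\in H_j.\]
A tuple is a \emph{clique} if, for each $j\le k$, any $j+1$ of its entries form a member of $H_j$. Let $\Cl_r$ be the set of cliques with $r$ entries. The \emph{link} of $z\in H_0$ is the system
\[H_j^z=\{x\in H_j:(x,z)\in H_{j+1}\}\quad(j<k),\qquad H_k^z=H_k.\]
Its cliques are exactly the tuples $x$ for which $(x,z)$ is a clique.

\begin{prop}\label{prop-clique}
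For $k\ge0$, $n\ge1$ and $r\ge k+1$, there is $C=C(k,n,r)$ such that, for every system of order $k$ and every $0<\epsilon\le1/2$,
\[\Le(\Cl_{k+1})\ge\epsilon\quad\mbox{implies}\quad\Le(\Cl_r)\ge\epsilon^C.\]
\end{prop}
\begin{proof}
We use induction on $k$, for all $n$ and $r$ together. If $k=0$, then $\Cl_r=H_0^r$. So let $k\ge1$. Each of $\epsilon_1,\epsilon_2,\epsilon_3$ below is a fixed power of $\epsilon$.

It is enough to treat $r=k+2$. Indeed, if $\Le(\Cl_{k+2})\ge\epsilon'$, then a set of $z$ with measure at least $\epsilon'/2$ have links whose $(k+1)$-cliques have measure at least $\epsilon'/2$. Applying the case $r$ to these links and integrating in $z$ gives the case $r+1$.

Let $G$ be the set of $\tau\in X^k$ with $\Le\{z:(\tau,z)\in\Cl_{k+1}\}\ge\epsilon/2$, and put $E=\Cl_{k+1}\cap(G\times X)$. Then $E\subseteq H_k$ and $\Le(E)\ge\epsilon/2$.

Fix a $k$-simplex $\Delta\subset\R^k$ of measure one. Identify $\sigma\in(\R^n)^{k+1}$ with the affine map on $\Delta$ that takes these values at the vertices. For $M=(\xi_0,\dots,\xi_k)\in\Delta^{k+1}$, put $M\sigma=(\sigma(\xi_0),\dots,\sigma(\xi_k))$. The map $\sigma\mapsto M\sigma$ is linear, takes $H_k$ into itself, and multiplies measure by $J(M)=\Le(\conv M)^n\le1$.

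Suppose that each $\xi_i$ is within a small multiple of $\epsilon$ of the $i$th vertex. Then $J(M)\ge1-\epsilon/4$, so $\Le(H_k\setminus MH_k)\le\epsilon/4$, and hence
\[\Le\{\sigma\in H_k:M\sigma\in E\}\ge\epsilon/4.\]
Integrating over these $M$ and using the definition of $G$, we obtain
\[\Le\{(\sigma,z,\xi)\in H_k\times X\times\Delta^k:(\sigma(\xi),z)\in\Cl_{k+1}\}\ge2\epsilon_1.\]
So, for a set of pairs $(\sigma,z)$ with measure at least $\epsilon_1$, the corresponding $\xi$ have measure at least $\epsilon_1$.

Fix such a pair. The preimages under $\sigma$ of $H_0^z,\dots,H_{k-1}^z$ form a system of order $k-1$ on $\Delta$, whose $k$-cliques are precisely these $\xi$. By induction, its $(k+1)$-cliques $M$ have measure at least $\epsilon_2$. For each of them, $(M\sigma,z)$ is a clique: the only condition not supplied by the new system is $M\sigma\in H_k$, and this holds because $\sigma\in H_k$. Therefore
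\[\int_{\Delta^{k+1}}\Le\{(\sigma,z)\in X^{k+2}:(M\sigma,z)\in\Cl_{k+2}\}\,dM\ge\epsilon_1\epsilon_2.\]
The integrand is at most $\min\{1,\Le(\Cl_{k+2})/J(M)\}$. By Lemma~\ref{lem-det}, we can choose $\epsilon_3$ so that $\{J\le\epsilon_3\}$ has measure at most $\epsilon_1\epsilon_2/2$. It follows that $\Le(\Cl_{k+2})\ge\epsilon_1\epsilon_2\epsilon_3/2$.
\end{proof}

Now take $K$ from Lemma~\ref{lem-compact}, and apply the proposition with $X=K$, $H_j=\Sigma_j(K)$ and $\epsilon=b_k(S)/2$. It gives $\Le(\Cl_{d+1})\ge\epsilon^C$. By Lemma~\ref{lem-det}, some member of $\Cl_{d+1}$ spans a simplex of measure $\succeq\epsilon^C$. Its $k$-skeleton lies in $K$, and increasing $C$ absorbs the constant. \qed

\section{Proof of Theorem~\ref{thm-log}}

\subsection{The lower bound}

Put $\psi_d(\delta)=\delta\log^{d-1}(e+1/\delta)$. We prove the following by induction on $d\ge1$: if $K\subset\R^d$ is compact, $\Le(K)\le1$, and every $d$-simplex with boundary in $K$ has measure at most $\delta>0$, then
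\begin{equation}\label{eq-log}
\beta:=\Le(\Sigma_{d-1}(K))\preceq\psi_d(\delta).
\end{equation}
For $d=1$, the diameter of $K$ is at most $\delta$. So let $d\ge2$; we may assume that $\beta>0$ and $\delta\le1$. Fix any admissible $Y$ and $N$, and apply Lemma~\ref{lem-plates}.

Let $\Omega_g$ be the set of $(v,a)$ such that $(g-av,v,a)$ is a marked plate. By the Cauchy--Schwarz inequality and symmetry,
\[\frac{\Le(\Pl\times Q)^2}{\Le(\Gr)}\le\int\Le(\Omega_g)^2\,dg\preceq\int_{\Pl\times Q}\Le\{v'\mbox{ free at }\ell+av:|v'|\le|v|\}\,d\ell\,dv\,da.\]
Hence there is a plate $(\ell,v)$, with $v\ne0$, for which
\begin{equation}\label{eq-base}
\beta\preceq\Le\{(a,v'):a\in Q,\ |v'|\le|v|,\ v'\mbox{ is free at }\ell+av\}.
\end{equation}
Let $W=\{(y,p)\in K:y\in Y,\ |p-\ell(y)|\le2N|v|\}$. For $x=(y,p)\in W$, put $h(x)=|v\wedge(p-\ell(y))|$ and
\[K_x=\{(y',t)\in Y\times[-N,N]:[x,(y',\ell(y')+tv)]\subseteq K\}\subset\R^{d-1}.\]
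Let $Q_x$ be the set of $a\in Q$ whose graph over $Y$ lies in $K_x$.

If $(a,v')$ is as in~\eqref{eq-base} and $y\in Y$, then $x=(y,\ell(y)+a(y)v+v')$ lies in $W$ and $a\in Q_x$. For fixed $a$, the map $(y,v')\mapsto x$ preserves measure. Thus
\[\beta\preceq\int_W\Le(Q_x)\,dx.\]
Choosing $m+1$ points on the graph of each $a\in Q_x$ shows that $\Le(Q_x)\preceq\Le(\Sigma_{d-2}(K_x))$.

Suppose that $h(x)>0$ and that a $(d-1)$-simplex $\Delta$ has its boundary in $K_x$. The cone with apex $x$ over the image of $\Delta$ in the plate is a $d$-simplex with boundary in $K$, and its measure is $h(x)\Le(\Delta)/d$. So $\Le(\Delta)\le d\delta/h(x)$. After scaling $K_x$ by a constant, the inductive hypothesis gives $\Le(Q_x)\preceq\psi_{d-1}(\delta/h(x))$.

Finally, $\Le\{x\in W:h(x)\le H\}\preceq\min\{H,1\}$. The region $h\le\delta$ therefore contributes $\preceq\delta$ to the integral. The region $h>1$, and each dyadic range of $h$ between $\delta$ and $1$, contributes $\preceq\psi_{d-1}(\delta)$. Summing proves~\eqref{eq-log}.

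Take $K$ from Lemma~\ref{lem-compact}, and let $\delta$ be the greatest measure of a simplex with boundary in $K$. By~\eqref{eq-log}, $\delta>0$ and $b\preceq\psi_d(\delta)$. If $\delta\le1$, this first gives $\delta\succeq b^2$, and then $\delta\succeq b/\log^{d-1}(e/b)$. If $\delta>1$, there is nothing to prove.

\subsection{Sharpness in the plane}

Let $U_j$ be the set of real numbers $x$ for which the fractional part of $100^jx$ lies in $(0,1/100)$, and put
\[S_n=(0,1)^2\cap\bigcup_{j=0}^nU_j\times U_{n-j}.\]
The $j$th set in this union contributes $100^n$ disjoint rectangles, each of width $100^{-j-1}$ and area $100^{-n-2}$. So $10^{-4}\le\Le(S_n)\le1$. A quarter of the pairs in a rectangle differ horizontally by more than half its width, and these sets of pairs are disjoint for different $j$. Hence
\[b_1(S_n)\ge\beta_n:=\tfrac14(n+1)100^{-n-4}.\]

\begin{obs}\label{obs-short}
If $[x,x+w]\subseteq S_n$, then $|w_1w_2|\le100^{-n-1}$.
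\end{obs}

We use a nested-interval argument in the manner of Newhouse's gap lemma~\cite{newhouse}. Assume that $w_1w_2\ne0$, and parametrise the segment by $[0,1]$. The preimage of $U_j$ under the $i$th coordinate is a periodic set, with period $P=100^{-j}/|w_i|$, made of intervals of length $P/100$.

Suppose that we have a closed interval of length $l=100^{-r}$, starting with $[0,1]$. At most two of the periodic sets have $l/10<P\le10l$. Each rules out a set of left endpoints for a subinterval of length $l/100$, and this set has measure at most
\[(l/P+2)(P+l)/100\le0.33\,l.\]
So some closed subinterval of length $l/100$ avoids both. Continuing, we find a point of the segment that avoids all the periodic sets with $P\le10$. This point lies in some $U_j\times U_{n-j}$, so $100^{-j}>10|w_1|$ and $100^{j-n}>10|w_2|$. The observation follows.

Let a triangle with boundary in $S_n$ have side vectors $u$, $w$ and $u+w$, and put $\rho=100^{-n-1}$. Applying Observation~\ref{obs-short} to all three sides gives $|u_1w_2+u_2w_1|\le3\rho$. Therefore
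\[(u\wedge w)^2=(u_1w_2+u_2w_1)^2-4u_1u_2w_1w_2\le13\rho^2,\]
and the triangle has area $\preceq100^{-n}\Le(S_n)$.

Given $0<b\le\beta_0$, take the largest $n$ with $\beta_n\ge b$. Then $100^{-n}\preceq b/\log(e/b)$, so $S_n$ is the required set. For $b>\beta_0$, an open square will do. \qed

\end{document}
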